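\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\D{\mathcal D}
\def\LL{\mathcal L}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\E{\mathscr E}

\begin{document}

\title[Expansions at Delaunay Ends]{Convergence and Divergence of Expansions at Delaunay Ends of Constant Mean Curvature Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An end of a constant mean curvature hypersurface in $\R^{n+1}$ that is exponentially asymptotic to a Delaunay unduloid has an asymptotic expansion to all orders. For every $n\ge3$, we determine exactly when this expansion converges. It converges for every end and every unduloid, with one exception: on the cylinder $\Sp^2\times\R\subset\R^4$, it converges if and only if its leading coefficient vanishes. The ends with convergent expansions are parametrized by germs of harmonic functions on $\R^n$. Polynomial factors never occur in the expansions if $n\ge6$, and they do occur for $n=3,4,5$.
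\end{abstract}

\maketitle

\section{Introduction}

In \cite{KKS}, Korevaar, Kusner, and Solomon found the leading behavior of the ends of embedded surfaces of nonzero constant mean curvature in $\R^3$. Since then, ends asymptotic to Delaunay surfaces have been basic objects in the moduli theory and in gluing constructions; see \cite{KMP, MP}, and \cite{BLR, BK, J} for hypersurfaces in $\R^{n+1}$. In this paper, we decide when such an end in $\R^{n+1}$ is the sum of its asymptotic expansion, and we construct all ends for which it is. Our results concern $n\ge3$.

We normalize the sum of the principal curvatures to be $n-1$. A {\it Delaunay unduloid} $\D$ is a complete, noncompact, embedded hypersurface of revolution with this mean curvature \cite{HY}. It has a parametrization
$$\mathbf x(t,\theta)=\big(r(t)\theta,z(t)\big),\qquad (t,\theta)\in\R\times\Sp^{n-1},$$
where $r>0$ is $T$-periodic, $z'>0$, and $r'^2+z'^2=r^2$. The cylinder $\Sp^{n-1}\times\R$, for which $r=1$, is included. Let $\nu$ be the outer unit normal and set $a=(n-2)/2$. By an {\it end asymptotic to $\D$}, we mean a smooth function $w$ on some $[t_0,\infty)\times\Sp^{n-1}$, decaying exponentially with its first and second derivatives, such that
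$$\mathbf x+r^{-a}w\,\nu$$
has mean curvature $n-1$. Two ends are identified if they agree for large $t$.

We recall two earlier results. Neither is used in our proofs. The first, from \cite{KKS}, explains the definition above.

\smallskip
\noindent{\bf Theorem A.} {\it Each end of a complete, properly embedded surface in $\R^3$ with finite topology and nonzero constant mean curvature converges exponentially to a Delaunay unduloid.}
\smallskip

Delaunay ends have a well-known counterpart in the isolated singularities of the Yamabe equation. There, Han, X. Li, and Y. Li \cite{HLL} obtained expansions to all orders, and Han, Hung, and Wu \cite{HHW} proved the following.

\smallskip
\noindent{\bf Theorem B.} {\it At a nonremovable isolated singularity of a positive solution of the Yamabe equation in $\R^n$, the expansion about the limiting radial solution converges and has no logarithmic terms. The solutions with a given radial limit correspond bijectively to the germs of harmonic functions vanishing at the origin.}
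\smallskip

A Delaunay end also has an expansion to all orders,
\begin{equation}\label{eq-expansion}
w(t,\theta)\sim\sum_{\ell=1}^\infty P_\ell(t,\theta)e^{-\mu_\ell t}\quad\text{as }t\to\infty.
\end{equation}
The exponents $\mu_1<\mu_2<\cdots$ depend only on $\D$, and each $P_\ell$ is a polynomial in $t$ whose coefficients are periodic in $t$. The series is determined by a sequence $\{X_j\}_{j\ge2}$, where $X_j$ is a spherical harmonic of degree $j$; see Proposition \ref{prop-expansion}. We call this sequence the {\it data} of the end. To our knowledge, it was not known for any $n\ge3$ whether \eqref{eq-expansion} converges, or which data occur.

Our first result gives convergence.

\begin{theorem}\label{thm-convergence}
Let $n\ge3$ and let $w$ be an end asymptotic to $\D$, with data $\{X_j\}$. If $\D=\Sp^2\times\R$, assume $X_2=0$. Then, for some $t_1$, the series \eqref{eq-expansion} converges to $w$ absolutely and uniformly on $[t_1,\infty)\times\Sp^{n-1}$, together with its first and second derivatives. Moreover,
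\begin{equation}\label{eq-h}
h(x)=\sum_{j=2}^\infty|x|^jX_j(x/|x|)
\end{equation}
converges to a harmonic function near $0\in\R^n$.
\end{theorem}

There is no further restriction on the data.

\begin{theorem}\label{thm-existence}
Let $n\ge3$ and let $h$ be harmonic near $0\in\R^n$, with $h=O(|x|^2)$. If $\D=\Sp^2\times\R$, assume $h=O(|x|^3)$. Then there is exactly one end asymptotic to $\D$ whose data satisfy \eqref{eq-h}.
\end{theorem}

On $\Sp^2\times\R$, the first term of \eqref{eq-expansion} is $X_2e^{-2t}$. The next result shows that every end excluded from Theorem \ref{thm-convergence} has to be excluded.

\begin{theorem}\label{thm-divergence}
There are ends asymptotic to $\Sp^2\times\R$ with $X_2\neq0$. For every such end and every $t\in\R$, the sequence $\sup_\theta|P_\ell(t,\theta)|e^{-\mu_\ell t}$, $\ell\ge1$, is unbounded.
\end{theorem}

Positive powers of $t$ in \eqref{eq-expansion} correspond to the logarithms in Theorem B. Their presence depends on the dimension.

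\begin{theorem}\label{thm-powers}
{\rm(i)} If $n\ge6$, or if $n=5$ and $\D$ is not the cylinder, then every $P_\ell$ is periodic in $t$, for every end.

{\rm(ii)} For each $n\in\{3,4,5\}$, there is an end asymptotic to $\Sp^{n-1}\times\R$ whose expansion converges and contains a positive power of $t$.
\end{theorem}

We now describe the proofs. The decaying Jacobi fields of degree $j$ have a decay rate $\rho_j$, and convergence is governed by the sign of $\rho_j-j$. We show that the cylinder has the smallest rates among all unduloids. It follows that $\rho_j>j$ in all cases but one, namely $\rho_2=2$ on $\Sp^2\times\R$.

As in \cite{HHW}, we label the terms of the expansion by multi-indices, which record both the decay rate and a bound on the spherical degree. The convergence proof in \cite{HHW} uses the strict subadditivity of the rates and the fact that the Yamabe equation is semilinear. Neither is available here: subadditivity can fail for $n\le5$, and our equation is quasilinear, so that each step of the recursion loses a derivative. We observe that $\rho_j>j$ leaves only finitely many resonances, and that the $m$-th step of the recursion gains a factor $1/m$. This leads to a majorant equation of Cauchy--Kowalevskaya type. To bound the data of a given end and to prove uniqueness, we use norms with a variable radius of analyticity, in the spirit of \cite{DR, Ni}.

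For Theorem \ref{thm-divergence}, we evaluate the spherical harmonic of highest degree in each term at a complex null vector. This turns the equation into an ordinary differential equation, whose formal solution has factorial growth after a change of variables. For the Yamabe equation, the equality $\rho_j=j$ occurs for $j=1$, and that mode is removed in \cite{HHW} by a conformal transformation. The mode of degree two on $\Sp^2\times\R$ does not come from a symmetry.

A related parametrization, for minimal graphs and for the Monge--Amp\`ere equation near infinity, is given in \cite{HH}. For $n=2$, Delaunay ends can be constructed by loop group methods \cite{KRS}. In that dimension $\rho_j<j$, and our argument does not apply. We also do not characterize the data of the divergent ends in Theorem \ref{thm-divergence}.

The plan of the paper is the following. Section \ref{sec-Jacobi} contains the bounds on the decay rates, and Section \ref{sec-linear} the linear estimates. In Section \ref{sec-formal}, we derive \eqref{eq-expansion} and prove Theorem \ref{thm-powers}(i). In Section \ref{sec-convergence}, we prove Theorems \ref{thm-convergence} and \ref{thm-existence}. In Section \ref{sec-cylinder}, we prove Theorems \ref{thm-divergence} and \ref{thm-powers}(ii).

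\section{Jacobi Fields and Decay Rates}\label{sec-Jacobi}

In this section, we write down the equation of an end and estimate the decay rates of its linearization. We fix $n\ge3$ and $\D$. ``Periodic'' means $T$-periodic, and constant if $\D$ is the cylinder.

Let $\E_j$ be the space of spherical harmonics of degree $j$ and $\Pi_j$ the projection onto it. A function has {\it spherical degree at most $d$} if $\Pi_j$ annihilates it for all $j>d$. Let $\Omega_p$ range over the rotation fields $\theta_i\partial_k-\theta_k\partial_i$, $i<k$. They preserve $\E_j$, and
$$\Delta_\theta=\sum_p\Omega_p^2,\qquad \nabla_\theta f\cdot\nabla_\theta g=\sum_p\Omega_pf\,\Omega_pg.$$
We write $Jw$ for the list of all derivatives of $w$ of order $0$, $1$, and $2$ with respect to $\partial_t$ and the $\Omega_p$.

In Fermi coordinates about $\D$, the Euclidean metric is
$$ds^2+r^2(1+s\kappa_1)^2dt^2+r^2(1+s\kappa_2)^2d\theta^2,$$
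where the principal curvatures $\kappa_1(t),\kappa_2(t)$ are periodic. Hence the mean curvature of a graph $s=u$ is an analytic function, with periodic coefficients, of
$$u,\quad u_t,\quad u_{tt},\quad\Delta_\theta u,\quad|\nabla_\theta u|^2,\quad\nabla_\theta u\cdot\nabla_\theta u_t,\quad\nabla_\theta u\cdot\nabla_\theta|\nabla_\theta u|^2.$$
Its linearization at $0$ is $-(\Delta_\D+|A|^2)$. The metric of $\D$ is $r^2(dt^2+d\theta^2)$, and its scalar curvature is $(n-1)^2-|A|^2$. The covariance of the conformal Laplacian gives
$$\LL:=r^{a+2}(\Delta_\D+|A|^2)r^{-a}=\partial_t^2+\Delta_\theta-a^2+V(t),$$
where
$$V=r^2\Big(\frac{3n-2}{4(n-1)}|A|^2+\frac{(n-1)(n-2)}4\Big)>0.$$
Thus an end solves a quasilinear equation of the form
\begin{equation}\label{eq-main}
\LL w=F(Jw),\qquad F(y)=\sum_{|\kappa|\ge2}F_\kappa(t)y^\kappa,\qquad\sum_{|\kappa|=k}\sup|F_\kappa|\le M^k,
\end{equation}
with smooth periodic $F_\kappa$ and a constant $M$. By Schauder estimates, a $C^2$ solution with $Jw$ decaying exponentially is smooth for large $t$, and all its derivatives decay at the same rate.

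On $\E_j$-valued functions, $\LL$ acts as
$$L_j=\partial_t^2+V-\Lambda_j,\qquad\Lambda_j=(j+a)^2.$$
We have $\nu=(z'\theta,-r')/r$, and its components are Jacobi fields. So
$$\psi_1=r^{a-1}z'$$
is a positive periodic solution of $L_1\psi=0$. Likewise, $r^{a-1}r'$ is a periodic solution of $L_0\psi=0$. It is nonzero unless $\D$ is the cylinder, in which case $V=\Lambda_1$ and $L_0=\partial_t^2+n-1$. Hence, for $j=0,1$, the solutions of $L_j\psi=0$ grow at most linearly, and no nonzero solution decays exponentially. We set $\rho_0=\rho_1=0$ and
$$\sigma_j=\sqrt{\Lambda_j-\Lambda_1}=\sqrt{(j-1)(j+n-1)}.$$

\begin{proposition}\label{prop-Floquet}
For $j\ge2$, the equation $L_j\psi=0$ has solutions $\psi_j^\pm=p_j^\pm e^{\mp\rho_jt}$, with $p_j^\pm$ positive and periodic and $p_j^\pm(0)=1$. They have the following properties.
\begin{itemize}
\item[(i)] The sequence $\rho_j$ is strictly increasing, $\sigma_j\le\rho_j<j+a$, and $\rho_j/\sigma_j$ is nonincreasing.
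\item[(ii)] If $\D$ is the cylinder, then $\rho_j=\sigma_j$. Otherwise, $\rho_j>\sigma_j$ and $\rho_j/\sigma_j$ is strictly decreasing.
\item[(iii)] With $C$ independent of $j$, we have $C^{-1}\le p_j^\pm\le C$, $|(\psi_j^\pm)'|\le Cj\psi_j^\pm$, and $W_j:=\psi_j^+(\psi_j^-)'-(\psi_j^+)'\psi_j^-\ge j/C$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\psi_1>0$, the number $\Lambda_1$ is the largest periodic eigenvalue of $\partial_t^2+V$. For $j\ge2$, the Floquet multipliers of $L_j$ are therefore $e^{\mp\rho_jT}$ with $\rho_j>0$; see \cite{E}. A Floquet solution with one zero would have infinitely many, which Sturm comparison with $\psi_1$ excludes. This gives $\psi_j^\pm$.

{\it Step 1. A variational inequality.} Put $\psi_1^+=\psi_1$. For $j\ge1$, the periodic function $y_j=-(\psi_j^+)'/\psi_j^+$ satisfies
\begin{equation}\label{eq-Riccati}
y_j'=y_j^2-\Lambda_j+V,\qquad\langle y_j\rangle=\rho_j,
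\end{equation}
where $\langle\cdot\rangle$ is the average over a period. For a positive periodic $f$ with $\langle f^2\rangle=1$, set
$$I(f)=\langle Vf^2-f'^2\rangle,\qquad m(f)=\langle f^{-2}\rangle^{-1}\le1.$$
Multiply \eqref{eq-Riccati} by $f^2$ and average. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-variational}
\Lambda_j-I(f)=\big\langle(y_j+f'/f)^2f^2\big\rangle\ge m(f)\rho_j^2,
\end{equation}
with equality if and only if $(y_j+f'/f)f^2$ is constant. For $j\ge2$, equality holds for the normalized multiple $f_j$ of $(p_j^+p_j^-)^{1/2}$, since $y_j+f_j'/f_j=W_j/(2p_j^+p_j^-)$.

{\it Step 2. Proof of {\rm(i)} and {\rm(ii)}.} Taking $f=1$ in \eqref{eq-variational} gives $\rho_j^2<\Lambda_j$. Put $m_j=m(f_j)$ and $\epsilon_j=\Lambda_1-I(f_j)\ge0$. For $j,k\ge2$, \eqref{eq-variational} gives
\begin{equation}\label{eq-compare}
\sigma_j^2=m_j\rho_j^2-\epsilon_j,\qquad\sigma_k^2\ge m_j\rho_k^2-\epsilon_j.
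\end{equation}
The first relation gives $\rho_j\ge\sigma_j$. Subtracting the two shows that $\rho_k<\rho_j$ for $k<j$. For $k>j$, we then get
$$\frac{\sigma_k^2}{\rho_k^2}\ge m_j-\frac{\epsilon_j}{\rho_k^2}\ge m_j-\frac{\epsilon_j}{\rho_j^2}=\frac{\sigma_j^2}{\rho_j^2}.$$
This proves (i), and also the strict inequalities in (ii) provided $\epsilon_j>0$.

Suppose $\epsilon_j=0$. Then $f_j$ is a multiple of $\psi_1$, so $y_j=y_1+c\psi_1^{-2}$ for a constant $c$. Substitution in \eqref{eq-Riccati} gives $\Lambda_j-\Lambda_1=c^2\psi_1^{-4}$. Hence $\psi_1$ is constant. At the extrema of $r$ we have $\psi_1=r^a$, so $r$ is constant and $\D$ is the cylinder. In that case $V=\Lambda_1$ and $\rho_j=\sigma_j$.

{\it Step 3. Proof of {\rm(iii)}.} We may assume $\Lambda_j>\max V$. Then $y_j'<0$ at any zero of $y_j$. Being periodic, $y_j$ has no zero and is thus positive. At its extrema, $y_j^2=\Lambda_j-V$. Hence $y_j=j+a+O(1/j)$ uniformly in $t$. The same argument applies to $(\psi_j^-)'/\psi_j^-$. So $(\log p_j^\pm)'=O(1/j)$ and $W_j=2(j+a)+O(1/j)$, and (iii) follows.
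\end{proof}

The inequality \eqref{eq-variational} is a one-dimensional form of a formula of Nadin \cite{Na}. It implies that $\rho^2$ is a concave function of $\Lambda$. For the Yamabe equation, this concavity is proved by another method in \cite[Section 2]{HHW} and used there to obtain subadditivity.

Set $\delta_j=\rho_j-j$, and
$$j_0=3\ \text{ if }\D=\Sp^2\times\R,\qquad j_0=2\ \text{ otherwise}.$$

\begin{cor}\label{cor-defect}
{\rm(i)} We have $0<\delta_j<a$ for $j\ge j_0$, and $\delta_j\to a$ as $j\to\infty$. If $j_0=3$, then $\rho_2=2$.

{\rm(ii)} Under the assumption of Theorem {\rm\ref{thm-powers}(i)}, $\rho_j+\rho_k>\rho_{j+k}$ for all $j,k\ge2$.
\end{cor}

\begin{proof}
For $j\ge2$, the number $\sigma_j^2-j^2=(n-2)j-(n-1)$ is positive, except that it vanishes for $n=3$, $j=2$. Also $\sigma_j-j\to a$. Now (i) follows from Proposition \ref{prop-Floquet}.

The function $\sqrt{(s-1)(s+n-1)}$ is concave for $s\ge1$. Hence
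$$\sigma_j+\sigma_k-\sigma_{j+k}\ge2\sigma_2-\sigma_4=\sqrt{4n+4}-\sqrt{3n+9}.$$
This is positive for $n\ge6$ and zero for $n=5$. Finally,
$$\rho_j+\rho_k\ge\frac{\rho_{j+k}}{\sigma_{j+k}}(\sigma_j+\sigma_k),$$
with strict inequality if $\D$ is not the cylinder. This proves (ii).
\end{proof}

\section{Weighted Linear Estimates}\label{sec-linear}

In this section, we introduce the norms and the right inverses of $\LL$ used in the rest of the paper.

For $f$ on $\Sp^{n-1}$, set $|f|_j=c_n(1+j)^{n/2}\|\Pi_jf\|_{L^2}$, where $c_n$ is a large constant. A {\it weight} is a sequence $\omega=\{\omega_j(t)\}_{j\ge0}$ of positive functions. For $f$ on $[0,\infty)\times\Sp^{n-1}$, set
$$\|f\|_\omega=\sum_{j=0}^\infty\,\sup_{t\ge0}\,\omega_j(t)|f(t)|_j.$$
For $Jw$, we add the norms of the components. A single function, such as $e^{\gamma t}$, stands for the weight independent of $j$.

\begin{lemma}\label{lemma-product}
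If $c_n$ is large, then $\sup|f|\le\sum_j|f|_j$ on $\Sp^{n-1}$, and
$$\|fg\|_{\omega''}\le\|f\|_\omega\|g\|_{\omega'}$$
for all weights satisfying $\omega''_l\le\omega_j\omega'_k$ whenever $l\le j+k$.
\end{lemma}

\begin{proof}
Since $\dim\E_j\le C(1+j)^{n-2}$, we have $\sup|f|\le C(1+j)^{n/2-1}\|f\|_{L^2}$ on $\E_j$. This gives the first assertion. Let $f\in\E_j$ and $g\in\E_k$, with $j\le k$. Then $\Pi_l(fg)=0$ unless $k-j\le l\le k+j$. For each of these $2j+1$ values of $l$,
$$|fg|_l\le Cc_n(1+k)^{n/2}(1+j)^{n/2-1}\|f\|_{L^2}\|g\|_{L^2}\le\frac{|f|_j|g|_k}{2j+1}.$$
Now multiply by the weights, take suprema in $t$, and sum over $l$, $j$, and $k$.
\end{proof}

Let $f$ be $\E_j$-valued. For $j\ge2$, define
$$\G_jf(t)=-\frac1{W_j}\Big(\psi_j^+(t)\int_0^t\psi_j^-f\,ds+\psi_j^-(t)\int_t^\infty\psi_j^+f\,ds\Big).$$
For $j\ge0$, define
$$\K_jf(t)=-\int_t^\infty k_j(t,s)f(s)\,ds,$$
where $L_jk_j(\cdot,s)=0$, $k_j(s,s)=0$, and $\partial_tk_j(s,s)=1$. Both functions solve $L_ju=f$. We bound $u$ and $u'$ by Proposition \ref{prop-Floquet}(iii), and $u''$ by the equation. For $j\ge2$, this gives
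\begin{align}
|J\G_jf(t)|_j&\le C|f(t)|_j+Cj\int_0^\infty e^{-\rho_j|t-s|}|f(s)|_j\,ds,\label{eq-G}\\
|J\K_jf(t)|_j&\le C|f(t)|_j+Cj\int_t^\infty e^{\rho_j(s-t)}|f(s)|_j\,ds.\label{eq-K}
\end{align}
For $j=0,1$, \eqref{eq-K} holds with $1+s-t$ in place of $je^{\rho_j(s-t)}$. No nonzero solution of $L_ju=0$ decays at a rate greater than $\rho_j$. Therefore,
\begin{equation}\label{eq-fast}
u=\K_jL_ju\quad\text{if $u$ and $L_ju$ decay at a rate greater than }\rho_j.
\end{equation}

In the next lemma and in Section \ref{sec-formal}, $u=O(e^{-\gamma t})$ means that $u$ and each of its derivatives is bounded by a multiple of $e^{-\gamma t}$.

\begin{lemma}\label{lemma-decay}
Let $0<\gamma<\gamma'$, with $\gamma'\ne\rho_j$ for all $j$. If $u=O(e^{-\gamma t})$ and $\LL u=O(e^{-\gamma't})$, then there are $Y_j\in\E_j$ such that
$$u=\sum_{\gamma\le\rho_j<\gamma'}\psi_j^+Y_j+O(e^{-\gamma't}).$$
\end{lemma}

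\begin{proof}
After a cutoff, $u$ is defined for $t\ge0$. Put $f=\LL u$ and
$$v=\sum_{\rho_j<\gamma'}\K_j\Pi_jf+\sum_{\rho_j>\gamma'}\G_j\Pi_jf.$$
By \eqref{eq-G} and \eqref{eq-K}, $\|Jv\|_{e^{\gamma't}}<\infty$. The difference $u-v$ is annihilated by $\LL$ and decays at the rate $\gamma$. So it equals $\sum_{\rho_j\ge\gamma}\psi_j^+Y_j$, and evaluation at $t=0$ gives $\sum|Y_j|_j<\infty$. The terms with $\rho_j>\gamma'$ add up to at most $Ce^{-\gamma't}$. Interior estimates give the bounds on derivatives.
\end{proof}

\section{Expansions to All Orders}\label{sec-formal}

In this section, we construct the formal solutions of \eqref{eq-main} and attach one to each end. The scheme is the one used for the Yamabe equation in \cite{HLL, HHW}.

Let $\mathcal P$ be the space of polynomials in $t$ with smooth periodic coefficients. For $\mu>0$ and $q\in\mathcal P$, consider
\begin{equation}\label{eq-ode}
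L_j(pe^{-\mu t})=qe^{-\mu t},\qquad p\in\mathcal P.
\end{equation}
If $\mu\ne\rho_j$, then $e^{-\mu T}$ is not a Floquet multiplier of $L_j$, so $e^{\mu t}L_je^{-\mu t}$ is invertible on periodic functions. Solving from the highest power of $t$ downward, we find a unique $p$, and it has the same degree as $q$. If $\mu=\rho_j$, then $p=e^{\mu t}\G_j(qe^{-\mu t})$ is a solution in $\mathcal P$, unique up to a multiple of $p_j^+$. In this case we select the solution with $p(0)=0$.

A {\it multi-index} is a nonzero, finitely supported sequence $\alpha=(\alpha_j)_{j\ge2}$ of nonnegative integers. Let $e_j$ be the unit multi-indices, and set
$$|\alpha|=\sum\alpha_j,\qquad d(\alpha)=\sum j\alpha_j,\qquad\mu(\alpha)=\sum\rho_j\alpha_j.$$
Since $\mu(\alpha)\ge d(\alpha)$, the values of $\mu(\alpha)$ form a sequence $\rho_2=\mu_1<\mu_2<\cdots$ tending to infinity, and each is attained finitely often.

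Given $X_j\in\E_j$ for $j\ge2$, put $w_{e_j}=\psi_j^+X_j$. For $|\alpha|\ge2$, let $Q_\alpha$ be the coefficient of $\xi^\alpha$ in $F\big(\sum_\beta\xi^\beta Jw_\beta\big)$, where $\xi_2,\xi_3,\dots$ are formal variables. It involves only the $w_\beta$ with $|\beta|<|\alpha|$. Define $w_\alpha$ by solving
\begin{equation}\label{eq-recursion}
\LL w_\alpha=Q_\alpha
\end{equation}
on each $\E_j$ as in \eqref{eq-ode}, with $\mu=\mu(\alpha)$. By induction, $e^{\mu(\alpha)t}w_\alpha$ is a polynomial in $t$ with periodic coefficients, and $w_\alpha$ and $Q_\alpha$ have spherical degree at most $d(\alpha)$. Moreover, $w_\alpha$ is homogeneous of degree $\alpha_j$ in $X_j$. We put
$$P_\ell e^{-\mu_\ell t}=\sum_{\mu(\alpha)=\mu_\ell}w_\alpha,\qquad S_\ell=\sum_{\mu(\alpha)\le\mu_\ell}w_\alpha,\qquad S_0=0.$$

\begin{proposition}\label{prop-expansion}
For each end $w$, there is a unique sequence $\{X_j\}_{j\ge2}$ such that
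\begin{equation}\label{eq-remainder}
w-S_\ell=O(e^{-\gamma t})\quad\text{for all }\ell\ge0\text{ and }\gamma<\mu_{\ell+1}.
\end{equation}
\end{proposition}

\begin{proof}
If $w=O(e^{-\gamma t})$, then $\LL w=O(e^{-2\gamma t})$. Finitely many applications of Lemma \ref{lemma-decay} give \eqref{eq-remainder} for $\ell=0$.

Suppose that the $X_j$ with $\rho_j<\mu_\ell$ have been chosen so that \eqref{eq-remainder} holds for $\ell-1$. They determine
$$S=S_{\ell-1}+\sum_{\mu(\alpha)=\mu_\ell,\ |\alpha|\ge2}w_\alpha.$$
Let $\gamma<\mu_{\ell+1}$. Since $\mu_{\ell+1}\le\mu_\ell+\mu_1$, we have $F(Jw)-F(JS_{\ell-1})=O(e^{-\gamma t})$. Taylor's formula and \eqref{eq-recursion} give $F(JS_{\ell-1})-\LL S=O(e^{-\gamma t})$. Hence $\LL(w-S)=O(e^{-\gamma t})$, while $w-S$ decays at every rate below $\mu_\ell$. By Lemma \ref{lemma-decay}, $w-S=O(e^{-\gamma t})$ up to a single term $\psi_j^+X_j$, which is present only if $\rho_j=\mu_\ell$. This defines $X_j$ and completes the induction.

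If two sequences first differ at the index $j$, then their sums $S_\ell$ with $\mu_\ell=\rho_j$ differ by $\psi_j^+Y$ with $Y\ne0$. So the data are unique, even if \eqref{eq-remainder} is required without derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-powers}{\rm(i)}]
By Corollary \ref{cor-defect}(ii), $\mu(\alpha)>\rho_{d(\alpha)}\ge\rho_j$ whenever $|\alpha|\ge2$ and $j\le d(\alpha)$. Thus only the case $\mu\ne\rho_j$ of \eqref{eq-ode} occurs. By induction, every $e^{\mu(\alpha)t}w_\alpha$ is periodic.
\end{proof}

\section{Convergent Expansions}\label{sec-convergence}

In this section, we prove Theorems \ref{thm-convergence} and \ref{thm-existence}. We call data, and the corresponding ends, {\it admissible} if $X_j=0$ for $j<j_0$. This is a restriction only for $\D=\Sp^2\times\R$. For admissible data, $w_\alpha=0$ unless $\alpha$ is supported in $\{j\ge j_0\}$, and we consider only such $\alpha$. By Corollary \ref{cor-defect}(i),
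$$\eta:=\frac14\inf_{j\ge j_0}\delta_j\in\Big(0,\frac a4\Big).$$
Set
$$\lambda(\alpha)=\mu(\alpha)-\eta|\alpha|.$$
This function is additive in $\alpha$, and $d(\alpha)<\lambda(\alpha)<\mu(\alpha)$. Measuring $w_\alpha$ at the rate $\lambda(\alpha)$ absorbs all powers of $t$.

\subsection{Construction of Ends}

The next lemma is a variant of \cite[Lemma 6.1]{HHW} that does not need subadditivity.

\begin{lemma}\label{lemma-gap}
There is an integer $d_0$ such that, if $|\alpha|\ge2$ and $d(\alpha)\ge d_0$, then
$$\lambda(\alpha)\ge d(\alpha)+a+\tfrac12\eta|\alpha|.$$
\end{lemma}

\begin{proof}
We have $\lambda(\alpha)-d(\alpha)=\sum\alpha_j(\delta_j-\eta)$ and $\delta_j-\eta\ge3\eta$. This settles the case $|\alpha|\ge a/\eta$. Otherwise, $\alpha_j\ne0$ for some $j\ge\eta d_0/a$. If $d_0$ is large, then $\delta_j\ge a-\eta/2$ for this $j$. Since $|\alpha|\ge2$,
$$\lambda(\alpha)-d(\alpha)\ge a-\tfrac32\eta+3\eta(|\alpha|-1)\ge a+\tfrac34\eta|\alpha|.\qedhere$$
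\end{proof}

\begin{proposition}\label{prop-construction}
Let $\{X_j\}$ be admissible, with $\|X_j\|_{L^2}\le A_0^j$ for some $A_0$. Then $\sum_\alpha Jw_\alpha$ converges absolutely and uniformly for large $t$, and $\sum_\alpha w_\alpha$ is an end with data $\{X_j\}$.
\end{proposition}

\begin{proof}
{\it Step 1. A recursive estimate.} The numbers $N_\alpha=\|Jw_\alpha\|_{e^{\lambda(\alpha)t}}$ are finite, and $N_{e_j}\le Cj^2|X_j|_j$. Let $|\alpha|\ge2$ and $d(\alpha)\ge d_0$. For $j\le d(\alpha)$, Lemma \ref{lemma-gap} and $\rho_j<j+a$ give $\lambda(\alpha)-\rho_j\ge\eta|\alpha|/2$. By \eqref{eq-fast}, $\Pi_jw_\alpha=\K_j\Pi_jQ_\alpha$. We apply \eqref{eq-K}, and estimate $Q_\alpha$ by \eqref{eq-main} and Lemma \ref{lemma-product}. Since $d(\alpha)\ge|\alpha|$, we obtain
\begin{equation}\label{eq-N}
N_\alpha\le B\,\frac{d(\alpha)}{|\alpha|}\sum_{k\ge2}M^k\sum_{\beta_1+\cdots+\beta_k=\alpha}N_{\beta_1}\cdots N_{\beta_k},
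\end{equation}
where $B$ depends only on $\D$.

{\it Step 2. The majorant.} Consider the formal series
$$\Psi(x,y)=\sum_\alpha N_\alpha x^{d(\alpha)}y^{|\alpha|-1}.$$
Multiply \eqref{eq-N} by $(|\alpha|-1)x^{d(\alpha)}y^{|\alpha|-2}$ and sum. With $\ll$ denoting inequality of all coefficients, we get
\begin{equation}\label{eq-majorant}
\partial_y\Psi\ll\Psi_0+Bx\,\partial_x\Big(\frac{M^2\Psi^2}{1-My\Psi}\Big).
\end{equation}
Here $\Psi_0$ is a polynomial with nonnegative coefficients, which accounts for the finitely many $\alpha$ with $d(\alpha)<d_0$. The series $\Psi(x,0)=\sum N_{e_j}x^j$ converges near $0$. By the Cauchy--Kowalevskaya theorem, the equation obtained from \eqref{eq-majorant} by imposing equality has an analytic solution near the origin with this initial value. By induction on the power of $y$, that solution majorizes $\Psi$. Since $|\alpha|\le d(\alpha)$, there is a constant $K$ such that
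$$\sum_{d(\alpha)=d}N_\alpha\le K^d\quad\text{for all }d\ge2.$$

{\it Step 3. The sum.} Since $\lambda(\alpha)\ge d(\alpha)$, for $t\ge0$ we have
\begin{equation}\label{eq-geometric}
\sum_{d(\alpha)=d}\sup_\theta|Jw_\alpha(t,\theta)|\le(Ke^{-t})^d.
\end{equation}
For large $t$, the sum over all $d$ is less than $1/M$. Then $w=\sum w_\alpha$ is $C^2$, and absolute convergence gives $F(Jw)=\sum Q_\alpha=\LL w$. So $w$ is an end. By \eqref{eq-geometric}, the terms with $d(\alpha)\ge N$ contribute at most $C_Ne^{-Nt}$, for every $N$. Hence the data of $w$ are $\{X_j\}$.
\end{proof}

\subsection{Representation of Ends}

We first show that $\Pi_jw$ decays faster than $e^{-jt}$, with a bound uniform in $j$. Put
$$s_j=\min\big\{\varepsilon j,\ a-\tfrac32\eta\big\},\qquad j\ge0.$$
This sequence is nonnegative, nondecreasing, and subadditive. Since $\delta_j\ge4\eta$ and $\delta_j\to a$, we can fix $\varepsilon>0$ so small that
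\begin{equation}\label{eq-s}
s_j+\eta\le\delta_j\quad\text{for all }j\ge j_0.
\end{equation}
Define the weight
$$\omega_j(t)=\Gamma^je^{(j+s_j+\eta)t},\qquad\Gamma=2e^{1/\eta}.$$
The equation \eqref{eq-main} is invariant under the translations $t\mapsto t+kT$, $k\in\mathbb N$.

\begin{lemma}\label{lemma-analytic}
If $w$ is an admissible end, then $\|Jw(kT+\cdot)\|_\omega\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
We use two auxiliary weights,
$$\omega_j^0=e^{3t/2},\qquad\omega_j^1=\exp\big(j\phi(t)+(s_j+\eta)t\big),\qquad\phi(t)=t-\frac{1-e^{-\eta t}}{2\eta}.$$
Let $\G$ act as $\K_j$ on $\E_j$ for $j<j_0$, and as $\G_j$ for $j\ge j_0$.

{\it Step 1. A contraction estimate.} We claim that, in either of these two norms,
\begin{equation}\label{eq-contraction}
\big\|J\G\big(F(Ju)-F(Jv)\big)\big\|\le C\big(\|Ju\|+\|Jv\|\big)\|Ju-Jv\|,
\end{equation}
provided $\|Ju\|$ and $\|Jv\|$ are small. Put $f=F(Ju)-F(Jv)$.

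For $\omega^0$, Lemma \ref{lemma-product} bounds $\|f\|_{e^{3t}}$ by the right side of \eqref{eq-contraction}. The claim follows from \eqref{eq-G} and \eqref{eq-K}, since $\rho_j\ge j\ge2$ for $j\ge j_0$ and $\rho_j\le2$ for $j<j_0$.

For $\omega^1$, we have $e^{\eta t}\omega_l^1\le\omega_j^1\omega_k^1$ when $l\le j+k$. So Lemma \ref{lemma-product} bounds $\|f\|_{e^{\eta t}\omega^1}$ by the right side of \eqref{eq-contraction}. For $j\ge j_0$, \eqref{eq-s} gives
$$0\le(\log\omega_j^1)'\le\rho_j-\tfrac12je^{-\eta t}.$$
Splitting the next integral at $s=t$, we find
\begin{align*}
j\int_0^\infty e^{-\rho_j|t-s|}\frac{\omega_j^1(t)}{\omega_j^1(s)}e^{-\eta s}\,ds
&\le\int_0^tje^{-\eta s}\exp\Big(-\frac j2\int_s^te^{-\eta\tau}d\tau\Big)ds+\frac j{\rho_j}\\
&\le3.
\end{align*}
For $j<j_0$, we have $\rho_j\le j$, and $\omega_j^1(t)/\omega_j^1(s)\le Ce^{-(j+\eta)(s-t)}$ for $s\ge t$. Again the claim follows from \eqref{eq-G} and \eqref{eq-K}.

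{\it Step 2. Application to $w$.} By \eqref{eq-remainder}, $w$ and its derivatives decay at every rate below $2$. Replacing $w$ by a translate, we make $\|Jw\|_{\omega^0}$ as small as we wish. If $j_0=3$, then $X_2=0$, so $w$ decays at a rate greater than $2$. In all cases, \eqref{eq-fast} gives $\Pi_jw=\K_j\Pi_jF(Jw)$ for $j<j_0$. Hence
\begin{equation}\label{eq-fixed}
w=u_0+\G F(Jw),\qquad u_0=\sum_{j\ge j_0}\psi_j^+Y_j,
\end{equation}
for some $Y_j\in\E_j$, and $\|Ju_0\|_{\omega^0}$ is small by \eqref{eq-contraction}. Since $\omega_j^1\le e^{\rho_jt}$ for $j\ge j_0$,
$$\|Ju_0\|_{\omega^1}\le C\sum_jj^2|Y_j|_j\le C\|Ju_0\|_{\omega^0}.$$
So the Picard iteration for \eqref{eq-fixed}, starting from $u_0$, converges in both norms. In the first norm, the only small fixed point is $w$. Therefore $\|Jw\|_{\omega^1}<\infty$.

Finally, $\phi(t)\ge t-1/(2\eta)$. So $\omega_j^1(t+\tau)\ge e^{\eta\tau}\omega_j(t)$ for all $j$ and $t\ge0$, once $\tau$ is large. The lemma follows.
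\end{proof}

Let $w$ be a sufficiently far translate of an admissible end. Since $e^{\eta t}\omega_l\le\omega_j\omega_k$ for $l\le j+k$, we have $\|F(Jw)\|_{e^{\eta t}\omega}<\infty$. For large $j$, we have $s_j+2\eta=a+\eta/2$. As $\rho_j<j+a$, \eqref{eq-K} gives
\begin{equation}\label{eq-tail}
|J\K_j\Pi_jF(Jw)(t)|_j\le Cj\,\Gamma^{-j}e^{-(j+a+\eta/2)t}\quad\text{for large }j.
\end{equation}

\begin{proposition}\label{prop-growth}
The data of an admissible end satisfy $\|X_j\|_{L^2}\le A_0^j$ for some $A_0$.
\end{proposition}

\begin{proof}
Fix $k$ so that Lemma \ref{lemma-analytic} and \eqref{eq-tail} apply to $\widehat w=w(kT+\cdot)$. For large $j$,
$$\Pi_j\widehat w=\psi_j^+\widehat X_j+\K_j\Pi_jF(J\widehat w)$$
for some $\widehat X_j\in\E_j$, and the last term is $o(e^{-\rho_jt})$. Evaluation at $t=0$ shows that $|\widehat X_j|_j$ is bounded in $j$.

Let $j\ge d_0$. If $|\alpha|\ge2$ and $\Pi_jw_\alpha\ne0$, then $d(\alpha)\ge j$, and Lemma \ref{lemma-gap} gives $\mu(\alpha)>\rho_j$. Thus \eqref{eq-remainder} implies $\Pi_jw=\psi_j^+X_j+o(e^{-\rho_jt})$. Comparing the two formulas, we get $X_j=e^{\rho_jkT}\widehat X_j$ for large $j$. This proves the bound, since $\rho_j<j+a$.
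\end{proof}

\begin{proposition}\label{prop-unique}
Two admissible ends with the same data coincide.
\end{proposition}

\begin{proof}
Let $w,\widetilde w$ be the ends. Translate both so that $\epsilon=\|Jw\|_\omega+\|J\widetilde w\|_\omega$ is small. Put $v=w-\widetilde w$ and $f=F(Jw)-F(J\widetilde w)$. By \eqref{eq-remainder}, $v$ and its derivatives decay at every exponential rate. So $\Pi_jv=\K_j\Pi_jf$ for all $j$, by \eqref{eq-fast}. Consider the weight
$$\omega_j^2=\exp\Big(jt+j\,\frac{1-e^{-\eta t}}\eta+\Big(a+\frac\eta2\Big)t\Big)\le(\Gamma/2)^je^{(j+a+\eta/2)t}.$$
By \eqref{eq-tail} for $w$ and $\widetilde w$, we have $\|Jv\|_{\omega^2}<\infty$. Since $e^{\eta t}\omega_l^2\le\omega_j\omega_k^2$ for $l\le j+k$, Lemma \ref{lemma-product} gives
$$\|f\|_{e^{\eta t}\omega^2}\le C\epsilon\|Jv\|_{\omega^2}.$$
For $j\ge2$, we have $(\log\omega_j^2)'\ge\rho_j+je^{-\eta t}$. Hence
$$j\int_t^\infty e^{\rho_j(s-t)}\frac{\omega_j^2(t)}{\omega_j^2(s)}e^{-\eta s}\,ds\le\int_t^\infty je^{-\eta s}\exp\Big(-j\int_t^se^{-\eta\tau}d\tau\Big)ds\le1.$$
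For $j=0,1$, the corresponding integral is bounded because $(\log\omega_j^2)'\ge a$. Now \eqref{eq-K} gives $\|Jv\|_{\omega^2}\le C\epsilon\|Jv\|_{\omega^2}$, with $C$ depending only on $\D$. So $v=0$ if $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-convergence} and \ref{thm-existence}]
The series \eqref{eq-h} defines a harmonic function near $0$ exactly when $\|X_j\|_{L^2}\le A_0^j$ for some $A_0$. Thus Theorem \ref{thm-existence} follows from Propositions \ref{prop-construction} and \ref{prop-unique}. The data of an admissible end $w$ satisfy this bound by Proposition \ref{prop-growth}. By Proposition \ref{prop-construction}, the expansion of $w$ converges to an end with the same data. That end is $w$, by Proposition \ref{prop-unique}.
\end{proof}

\section{Cylindrical Ends}\label{sec-cylinder}

In this section, we take $\D=\Sp^{n-1}\times\R$ and prove Theorems \ref{thm-divergence} and \ref{thm-powers}(ii). Here $\psi_j^+=e^{-\rho_jt}$ and $\rho_j^2=(j-1)(j+n-1)$.

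\subsection{Reduction to an Ordinary Differential Equation}

The radius $R=1+w$ of an end is a critical point of
$$\int\Big(R^{n-1}W-\frac{n-1}nR^n\Big)dt\,d\theta,\qquad W=\big(1+R_t^2+R^{-2}|\nabla_\theta R|^2\big)^{1/2}.$$
So \eqref{eq-main}, multiplied by $-R^{n-1}$, reads
\begin{equation}\label{eq-radial}
\begin{split}
(n-1)R^{n-2}(W-R)&-\frac{R^{n-4}|\nabla_\theta R|^2}W\\
&-\partial_t\Big(\frac{R^{n-1}R_t}W\Big)-\operatorname{div}_\theta\Big(\frac{R^{n-3}\nabla_\theta R}W\Big)=0.
\end{split}
\end{equation}

\begin{lemma}\label{lemma-reduction}
Suppose that $X_j\ne0$ and that $w_{ke_j}=f_k(\theta)e^{-k\rho_jt}$ for all $k\ge1$. Then there is a formal series $R=1+Z+\sum_{k\ge2}c_kZ^k$, with $|c_k|\le C^k\|f_k\|_{L^2}$, such that
\begin{equation}\label{eq-reduced}
\begin{split}
(n-1)R^{n-2}(W-R)&+\frac{j^2R^{n-4}p^2}W-\rho_j^2\,E\Big(\frac{R^{n-1}p}W\Big)\\
&+j(jE+n-2)\Big(\frac{R^{n-3}p}W\Big)=0.
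\end{split}
\end{equation}
Here $E=Z\,d/dZ$, $p=ER$, and $W=\big(1+(\rho_j^2-j^2R^{-2})p^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
Extend spherical harmonics to $\mathbb C^n$ as homogeneous harmonic polynomials. The polynomial $x\cdot x$ is irreducible and divides no nonzero harmonic polynomial. So there is $\zeta\in\mathbb C^n$ with $\zeta\cdot\zeta=0$ and $X_j(\zeta)=1$.

For $f$ of spherical degree at most $d$, put $\tau_df=(\Pi_df)(\zeta)$. Interior estimates for harmonic functions give $|\tau_df|\le C^d\|f\|_{L^2}$ for $d\ge1$. Every homogeneous polynomial is congruent to a harmonic one modulo $x\cdot x$. Hence, if $f$ is the restriction of a polynomial of degree at most $d$, then $\tau_df$ is the value at $\zeta$ of its homogeneous part of degree $d$. For $g$ of spherical degree at most $d'$, it follows that
\begin{gather*}
\tau_{d+d'}(fg)=\tau_df\,\tau_{d'}g,\qquad\tau_d\Delta_\theta f=-d(d+n-2)\tau_df,\\
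\tau_{d+d'}(\nabla_\theta f\cdot\nabla_\theta g)=-dd'\,\tau_df\,\tau_{d'}g.
\end{gather*}
The last identity follows from the first two and $2\nabla_\theta f\cdot\nabla_\theta g=\Delta_\theta(fg)-f\Delta_\theta g-g\Delta_\theta f$.

Consider the ring of formal series $\sum_{k\ge0}g_k(\theta)e^{-k\rho_jt}$, with $g_k$ of spherical degree at most $jk$. Sending such a series to $\sum(\tau_{jk}g_k)Z^k$ is a ring homomorphism. It takes $\partial_t$ to $-\rho_jE$, the product $\nabla_\theta f\cdot\nabla_\theta g$ to $-j^2Ef\,Eg$, and $\operatorname{div}_\theta(g\nabla_\theta f)$ to $-j(jE+n-2)(gEf)$. By \eqref{eq-recursion}, the series $1+\sum_kw_{ke_j}$ solves \eqref{eq-radial} formally. Its image solves \eqref{eq-reduced}.
\end{proof}

\subsection{Divergence}

\begin{proof}[Proof of Theorem \ref{thm-divergence}]
Let $n=3$.

{\it Step 1. Existence.} Modify the operator $\G$ of Lemma \ref{lemma-analytic} by using $\G_2$ on $\E_2$. The estimate \eqref{eq-contraction} remains valid for $\omega^0$, since $\rho_2=2>3/2$. Take $0\ne Y\in\E_2$. For small $\epsilon>0$, the equation $w=\epsilon e^{-2t}Y+\G F(Jw)$ has a solution with $\|Jw\|_{\omega^0}\le C\epsilon$. This is an end, and $\|F(Jw)\|_{e^{3t}}\le C\epsilon^2$. Therefore,
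$$X_2=\lim_{t\to\infty}e^{2t}\Pi_2w=\epsilon Y-\frac14\int_0^\infty e^{2s}\Pi_2F(Jw)\,ds=\epsilon Y+O(\epsilon^2)\ne0.$$

{\it Step 2. The terms with even exponents.} Now let $w$ be any end with $X_2\ne0$. For $j\ge3$, the integer $\rho_j^2=j^2+j-2$ lies strictly between $j^2$ and $(j+1)^2$. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. Hence $\mu(\alpha)=2k$ only for $\alpha=ke_2$, so that $w_{ke_2}$ is a full term of \eqref{eq-expansion}. Also $2k\ne\rho_j$ for $k\ge2$ and all $j$, so $w_{ke_2}=f_k(\theta)e^{-2kt}$.

Suppose that the terms of \eqref{eq-expansion} are bounded for some $t$. Then $\|f_k\|_{L^2}\le C^k$, and the series $R(Z)$ of Lemma \ref{lemma-reduction}, with $j=2$, converges near $0$.

{\it Step 3. A first-order equation.} Put
$$u=R^2-1=2Z+\cdots,\qquad b=\frac{2p}{RW}=2Z+\cdots,\qquad q=\frac1W.$$
Then $u$ is a local holomorphic coordinate, and $b=\sum_{k\ge1}b_ku^k$ converges near $0$, with $b_1=1$. The definition of $W$ gives $q^2=1-ub^2$. The equation \eqref{eq-reduced}, with $\rho_2=2$, becomes
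$$2RW+RWb^2-2E(uRb)+Rb=2R^2.$$
Let a prime denote $d/du$, so that $E=R^2Wb\,d/du$. Dividing by $RW$, we get
$$2+b^2-2Rb\,(uRb)'+bq=2Rq.$$
Now
$$2Rb\,(uRb)'=(uR^2b^2)'+R^2b^2=\big(R^2(1-q^2)\big)'+R^2b^2.$$
Since $(R^2)'=1$, the equation reduces to $q\big(2(R^2q)'+b-2R\big)=0$. Equivalently,
\begin{equation}\label{eq-b}
b=2\big(\sqrt{1+u}-1\big)+2\,\frac d{du}\Big[(1+u)\big(1-\sqrt{1-ub^2}\big)\Big].
\end{equation}

{\it Step 4. Factorial growth.} All Taylor coefficients of $2(\sqrt{1+u}-1)$ are at least $-1/4$. The function $2(1+u)(1-\sqrt{1-ub^2})$ equals $ub^2$ plus a power series in $u$ and $b$ with nonnegative coefficients. The coefficient of $u^k$ on the right side of \eqref{eq-b} involves only $b_1,\dots,b_{k-1}$. If $k\ge2$ and these numbers are at least $1$, then
$$b_k\ge(k+1)b_1b_{k-1}-\tfrac14\ge kb_{k-1}.$$
By induction, $b_k\ge k!$ for all $k$. This contradicts the convergence of $b$.
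\end{proof}

\subsection{Resonances}

\begin{proof}[Proof of Theorem \ref{thm-powers}{\rm(ii)}]
On the cylinder, we have $2\rho_3=\rho_6$ for $n=3$, $3\rho_2=\rho_6$ for $n=4$, and $2\rho_2=\rho_4$ for $n=5$. Accordingly, let $(n,j)$ be $(3,3)$, $(4,2)$, or $(5,2)$. Take $X_j\ne0$ and all other data zero. By Proposition \ref{prop-construction}, $\sum_kw_{ke_j}$ converges to an end. Suppose that it contains no positive power of $t$. By Lemma \ref{lemma-reduction}, \eqref{eq-reduced} has a formal solution $R=1+Z+c_2Z^2+c_3Z^3+\cdots$.

For $(n,j)=(3,3)$, we have $\rho_j^2=10$ and $W=1+\frac12Z^2+\cdots$. The four terms of \eqref{eq-reduced} contribute
$$(-1-2c_2)+9-20(2+2c_2)+42c_2=-32$$
to the coefficient of $Z^2$. For $(n,j)=(5,2)$, we have $\rho_j^2=6$ and $W=1+Z^2+\cdots$, and they contribute
$$(-8-4c_2)+4-12(4+2c_2)+14(2+2c_2)=-24.$$
Both cases are impossible.

For $(n,j)=(4,2)$, we have $\rho_j^2=5$ and $W=1+\frac12Z^2+(4+2c_2)Z^3+\cdots$. The coefficient of $Z^2$ in \eqref{eq-reduced} is
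$$\big(-\tfrac92-3c_2\big)+4-10(3+2c_2)+12(1+2c_2)=c_2-\tfrac{37}2.$$
The coefficient of $Z^3$ is
\begin{align*}
(12-6c_2-3c_3)+16c_2&-15\big(\tfrac52+9c_2+3c_3\big)\\
&+16\big(3c_2+3c_3-\tfrac12\big)=-77c_2-\tfrac{67}2.
\end{align*}
These two numbers cannot both vanish. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} P. B\'erard, L. L. de Lima, W. Rossman, {\it Index growth of hypersurfaces with constant mean curvature}, Math. Z. 239 (2002).

\bibitem{BK} C. Breiner, N. Kapouleas, {\it Complete constant mean curvature hypersurfaces in Euclidean space of dimension four or higher}, Amer. J. Math. 143 (2021).

\bibitem{DR} J. Duchon, R. Robert, {\it Global vortex sheet solutions of Euler equations in the plane}, J. Differential Equations 73 (1988).

\bibitem{E} M. S. P. Eastham, {\it The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, 1973.

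\bibitem{HH} Q. Han, J.-Y. Hung, {\it Solution spaces of the minimal surface and Monge--Amp\`ere equations near infinity}, arXiv:2611.21693.

\bibitem{HHW} Q. Han, J.-Y. Hung, N. Wu, {\it A parametrization of solutions to the Yamabe equation with isolated singularity}, arXiv:2610.19984.

\bibitem{HLL} Q. Han, X. Li, Y. Li, {\it Asymptotic expansions of solutions of the Yamabe equation and the $\sigma_k$-Yamabe equation near isolated singular points}, Comm. Pure Appl. Math. 74 (2021).

\bibitem{HY} W.-Y. Hsiang, W.-C. Yu, {\it A generalization of a theorem of Delaunay}, J. Differential Geom. 16 (1981).

\bibitem{J} M. Jleli, {\it Moduli space theory of constant mean curvature hypersurfaces}, Adv. Nonlinear Stud. 9 (2009).

\bibitem{KRS} M. Kilian, W. Rossman, N. Schmitt, {\it Delaunay ends of constant mean curvature surfaces}, Compos. Math. 144 (2008).

\bibitem{KKS} N. Korevaar, R. Kusner, B. Solomon, {\it The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. 30 (1989).

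\bibitem{KMP} R. Kusner, R. Mazzeo, D. Pollack, {\it The moduli space of complete embedded constant mean curvature surfaces}, Geom. Funct. Anal. 6 (1996).

\bibitem{MP} R. Mazzeo, F. Pacard, {\it Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom. 9 (2001).

\bibitem{Na} G. Nadin, {\it The effect of the Schwarz rearrangement on the periodic principal eigenvalue of a nonsymmetric operator}, SIAM J. Math. Anal. 41 (2010).

\bibitem{Ni} L. Nirenberg, {\it An abstract form of the nonlinear Cauchy--Kowalewski theorem}, J. Differential Geom. 6 (1972).

\end{thebibliography}

\end{document}
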